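\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\hOms}{\widehat{\Omega}_\rs}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
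\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}(3)}
\newcommand{\bu}{\bar{u}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\As}{A^\sharp}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[3D FSI with a bulk solid]{Three-Dimensional Navier--Stokes Flow in Direct Contact with a Bulk Viscoelastic Solid: Global Weak Solutions without Regularization and Weak-Strong Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a Leray--Hopf theory for a fluid-structure interaction (FSI) problem in which a Navier--Stokes fluid and a deformable solid, both three-dimensional, meet along a moving interface. The solid is an incompressible, frame-indifferent Kelvin--Voigt body at finite strain, and its density and viscosity may differ from those of the fluid. Its stored energy depends on the first deformation gradient only and need not be convex. We assume that the elastic stress grows at most linearly in the logarithmic strain, as in Hencky's law. The model contains no plate, no surface tension, no higher gradients and no mollification. We prove that a global weak solution exists for all finite-energy data, regardless of contact, and that it satisfies the energy inequality and the exact constitutive law. Solutions of a problem regularized by convolution converge, along subsequences, to such weak solutions. We also prove weak-strong uniqueness with a Lipschitz stability estimate, assuming nothing about the interface of the weak solution. This yields weak-classical consistency in three dimensions, and it covers two viscous fluids without surface tension. The existence proof rests on a splitting of the velocity gradient in space-time frequency, and the uniqueness proof on a Lipschitz approximation of the relative deformation. To our knowledge, these are the first such results for a moving-boundary FSI problem with a bulk finite-strain solid governed by second-order equations.
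\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Arterial walls, soft tissues and gels are thick bodies that undergo large deformations when they interact with a flow. The corresponding fluid-structure interaction (FSI) problems couple two systems of second-order equations, posed on domains of the same dimension, across an interface that is itself unknown. It is a long-standing question whether such problems have weak solutions of Leray--Hopf type, because the energy gives no control of the interface.

We answer this question affirmatively for an incompressible Newtonian fluid in direct contact with an incompressible Kelvin--Voigt solid whose elastic stress grows at most linearly in the logarithmic strain. We show that
\begin{enumerate}[(i)]
\item global weak solutions exist for all finite-energy data (Theorem~\ref{thm:existence}),
\item a regularization by convolution can be removed without assuming that a classical solution exists (Theorem~\ref{thm:compactness}), and
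\item every weak solution agrees with the strong solution with the same data for as long as the latter exists (Theorem~\ref{thm:ws}).
\end{enumerate}

Our starting point is the work of Brandt, \v{C}ani\'c and Muha \cite{BCM25} on a three-dimensional fluid coupled to a thick Biot layer, which builds on the two-dimensional theory of Kuan, \v{C}ani\'c and Muha \cite{KCM24}. These papers control the geometry by two devices: a thin plate on the interface, and a convolution of the bulk displacement at a scale $\delta>0$. They obtain weak solutions on a time interval that may depend on $\delta$. The limit $\delta\to0$ is justified in \cite{KCM24} in two dimensions, provided that a classical solution exists. The plate is removed in \cite{KCM25}, for fixed $\delta$. That paper also records that no finite-energy existence result was available for a thick structure, porous or not, that obeys second-order equations and is in direct contact with the fluid. Here we dispense with both devices in the impermeable case.

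For thin structures, weak solutions are by now well understood, see \cite{CDEG05,MC13,LR14}. A thick layer can be included if a thin elastic layer separates it from the fluid \cite{MC14}. For bulk solids in direct contact with the fluid, strong solutions are known for short times \cite{CS05,CS06,RV14} and near equilibrium \cite{Cou24}. Weak solutions have been constructed when the energy of the solid makes the deformation regular. This is achieved by finitely many modes in \cite{DEGL01} and by a regularizing term in \cite{Bou07}. The large-deformation theory of Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS24}, extended in \cite{KMT24,CKS26}, uses a viscoelastic solid with a second-gradient energy.

The result closest to our existence theorem is due to Liu and Walkington \cite{LW01}. They describe viscoelastic particles in a Newtonian fluid by a single Eulerian velocity field, as we do, and they prove existence for a model that is linearized in the strain. Their analysis is related to that of Lions and Masmoudi \cite{LM00} for corotational Oldroyd fluids, see also \cite{Mas11}. For a single homogeneous solid with Hencky's law, Ciampa, Giusteri and Soggiu \cite{CGS23} exploit the $L^2$ bound on the logarithmic strain to construct so-called charted weak solutions. In that notion the stress is a weak limit of approximate stresses, and it is not identified with the stress generated by the limiting motion.

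Weak-strong uniqueness has been studied for fluid-plate interaction in \cite{SS22}. For two viscous fluids it was proved by Fischer and Hensel \cite{FH20} in the presence of surface tension, which they use to control the distance between the two interfaces. We are not aware of such a result for a deformable bulk solid, or for a viscosity jump across an interface that carries no energy.

The main difficulty in the existence proof is the identification of the elastic stress. Since the velocity is continuous across the interface, the flow of DiPerna and Lions \cite{DL89} defines the moving domains and the deformation gradient $F$. However, the stress is a nonlinear function of $F$, and no derivative of $F$ in space is controlled. Following the strategy of \cite{LM00}, we want to bound the oscillations of $\nabla u$ locally by those of the stress and then to apply Gronwall's lemma along trajectories. In the FSI problem the density jumps across a set that is merely measurable, and this obstructs the local energy estimates that would give such a bound.

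We therefore split $\nabla u$ in the space-time frequency $(\omega,\xi)$. In the cone $|\omega|\lesssim\Lambda|\xi|$, inertia is negligible and the momentum equation is elliptic. This gives the desired bound on every measurable set, with a constant independent of $\Lambda$. The tools for this step are the commutation and localization principles of Tartar \cite{Tar90} and G\'erard \cite{Ger91}. Outside the cone we do not use the equation at all. That part of $\nabla u$ is the material derivative of a small field, up to an error of order $\Lambda^{-1}$, and so it has no effect on $F$.

Uniqueness meets a different obstacle. The stress of a strong solution jumps at its interface. If the interface is displaced by $h$, then an Eulerian comparison produces an error of order $h$ in the relative energy, where $h^2$ is needed. We compare the two solutions particle by particle instead. The relative deformation is not known to be a Sobolev map, but the estimates of Crippa and De Lellis \cite{CDL08} show that it is Lipschitz outside a set whose measure is \emph{quadratic} in the error. As in \cite{FH20}, the strong velocity has to be corrected before it can serve as a test function. Our choice is the Stokes projection of the transported velocity gradient.

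The scope of the results is limited in three ways. The solid must be viscous. It is impermeable, so we do not remove the regularization from the permeable Biot problem of \cite{BCM25}. Finally, the stored energy can be prescribed freely on any bounded range of strains, but energies of polynomial growth at infinite strain are not covered.

Section~\ref{sec:problem} describes the model, and Section~\ref{sec:weak} introduces weak solutions. The regularized problem and the main results are stated in Section~\ref{sec:main}. Approximate solutions are constructed in Section~\ref{sec:approx}, their stresses are shown to converge strongly in Section~\ref{sec:comp}, and the limit is taken in Section~\ref{sec:limit}. Section~\ref{sec:ws} treats weak-strong uniqueness, and Section~\ref{sec:concl} contains concluding remarks. Appendix~\ref{sec:app} proves the properties of Sobolev flows that we use.

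\section{The fluid-structure interaction problem}\label{sec:problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Initially the solid occupies a measurable set $\hOms\subset\Omega$, and the fluid occupies the rest. The solid may have several components, and it may be attached to $\partial\Omega$, as is the thick layer in \cite{BCM25}. In this section we state the equations for smooth motions.

We write $(\nabla u)_{ij}=\partial_ju_i$, $D(u)=\sym\nabla u$ and $(\dv M)_i=\partial_jM_{ij}$. Matrices carry the Frobenius norm, so that $|F|\ge\sqrt3$ and $|F^{-1}|\le|F|^2$ for $F\in\SL$.

\subsection{The structure subproblem and the Lagrangian mapping}
Let $\eta$ be the displacement and $\Phi(t,\cdot)=\Id+\eta(t,\cdot)$ the Lagrangian mapping, with $\Phi(0,\cdot)=\Id$. The moving solid domain is $\Omega_\rs(t)=\Phi(t,\hOms)$, and the Eulerian velocity is given by $\dt\Phi=u\circ\Phi$. The elastic deformation gradient is $F=\nabla\Phi\,F_0$, where $F_0\colon\hOms\to\SL$ is the initial strain.

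Given a stored energy $W\colon\hOms\times\SL\to[0,\infty)$, the elastic stress $\cT(y,F)$ is the trace-free matrix defined by
\begin{equation}\label{eq:defT}
\cT(y,F):M=\frac{\mathrm d}{\mathrm ds}W(y,e^{sM}F)\Big|_{s=0}\quad\text{for all trace-free }M .
\end{equation}
It is the deviatoric part of $\partial_FW\,F^\top$. With density $\rho_\rs>0$ and viscosity $\nu_\rs>0$, the solid obeys
\begin{equation}\label{eq:solid}
\rho_\rs(\dt u+u\cdot\nabla u)=\dv\sigma_\rs,\quad \dv u=0\quad\text{in }\Omega_\rs(t),\qquad
\sigma_\rs=2\nu_\rs D(u)+\cT(\cdot,F)\circ\Phi^{-1}-\pi I .
\end{equation}
The constraint $\dv u=0$ is what remains of Biot's mass balance when the permeability and the storage coefficient vanish.

\begin{asu}\label{asu:W}
The function $W$ is measurable in $y$ and $C^1$ in $F$, and $W(\cdot,I)$ is bounded. Moreover, uniformly in $y$:
\begin{enumerate}[label=\textbf{W\arabic*}:]
\item $W(y,OF)=W(y,F)$ for all $O\in\mathrm{SO}(3)$;
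\item $\cT(y,\cdot)$ is Lipschitz continuous on bounded subsets of $\SL$;
\item $|\cT(y,F)|\le C(1+\log|F|)$.
\end{enumerate}
\end{asu}

This assumption is in force throughout. Write $F=Oe^h$ with $h$ symmetric and trace-free, and integrate \eqref{eq:defT} along $s\mapsto e^{sh}$. Since $|h|\le C\log|F|$, this gives
\begin{equation}\label{eq:Wgrowth}
W(y,F)\le C(1+\log|F|)^2 .
\end{equation}

\begin{remark}\label{rem:examples}
(a) The model case is Hencky's law,
\[
W_{\mathrm H}(F)=\frac\mu4\,|\log(FF^\top)|^2,\qquad \cT(F)=\mu\log(FF^\top).
\]
It is Hooke's law written in the logarithmic strain, see \cite{NEM16}, and it linearizes to $2\mu D(\eta)$. It is also used in large-deformation poroelasticity \cite{MDW16}.

(b) Let $W_0\ge0$ be any frame-indifferent $C^2$ energy, for instance of neo-Hookean, Mooney--Rivlin, Saint Venant--Kirchhoff or multi-well type, and let $R>0$. Take $\vartheta\in C_c^\infty(\R;[0,1])$ with $\vartheta=1$ on $[0,R]$. Then $W=\vartheta(|F|)W_0+(1-\vartheta(|F|))W_{\mathrm H}$ satisfies Assumption~\ref{asu:W} and equals $W_0$ for $|F|\le R$.
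\end{remark}

\subsection{The fluid subproblem}
In $\Omega_\rf(t)=\Omega\setminus\Omega_\rs(t)$ we impose the Navier--Stokes equations with density $\rho_\rf>0$ and viscosity $\nu_\rf>0$:
\begin{equation}\label{eq:fluid}
\rho_\rf(\dt u+u\cdot\nabla u)=\dv\sigma_\rf,\quad\dv u=0,\qquad\sigma_\rf=2\nu_\rf D(u)-\pi I .
\end{equation}

\subsection{Coupling, boundary and initial conditions}
On the interface $\Gamma(t)$ between the two phases, with unit normal $n$, the kinematic and dynamic coupling conditions are
\begin{equation}\label{eq:coupling}
u|_{\Omega_\rf(t)}=u|_{\Omega_\rs(t)}\qquad\text{and}\qquad\sigma_\rf n=\sigma_\rs n .
\end{equation}
The interface may move in all three directions. Finally,
\begin{equation}\label{eq:ibc}
u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0\ \text{ in }\Omega .
\end{equation}
Let $V=\{v\in H_0^1(\Omega)^3:\dv v=0\}$, and let $H$ be its closure in $L^2(\Omega)^3$. We always assume that
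\begin{equation}\label{eq:data}
u_0\in H,\qquad F_0\colon\hOms\to\SL\ \text{ is measurable},\qquad\log|F_0|\in L^2(\hOms).
\end{equation}
By \eqref{eq:Wgrowth} such data have finite energy. For Hencky's law the converse holds as well.

\section{Definition of a weak solution}\label{sec:weak}

Fix $0<T<\infty$, put $Q=(0,T)\times\Omega$, and let $B$ be an open ball containing the closed $1$-neighborhood of $\Omega$. Velocities are extended by zero. We write $\|\cdot\|_q$ for the $L^q$ norm in space. Compositions and inverses refer to the space variable at fixed time.

\subsection{Maps from the reference to the physical domains}
Let $\cU$ be the space of divergence-free fields in $L^2(0,T;H^1_0(B)^3)$. We use the following result of DiPerna and Lions \cite[Sections~II and~III]{DL89}.

\begin{lem}\label{lem:DL}
For $b\in\cU$ there is a flow $\Phi$, unique up to null sets, with the following properties. For a.e.\ $y\in B$ the curve $\Phi(\cdot,y)$ is an absolutely continuous solution of $\dt\Phi=b\circ\Phi$ with $\Phi(0,y)=y$. Each map $\Phi(t,\cdot)\colon B\to B$ preserves Lebesgue measure and is invertible up to null sets. For $f_0\in L^\infty(B)$, the function $f_0\circ\Phi^{-1}$ belongs to $C([0,T];L^2(B))$, and it is the only bounded distributional solution of $\dt f+\dv(bf)=0$ with $f(0)=f_0$.
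\end{lem}

If $b\in L^2(0,T;V)$, then $\Phi=\Id$ outside $\Omega$, and so $\Omega$ is invariant. For $b\in\cU$ we set $A=\nabla b\circ\Phi\in L^2((0,T)\times B)$. For a.e.\ $y$ we \emph{define} $\nabla\Phi(\cdot,y)$ as the solution of the linear equation
\[
\dt\nabla\Phi=A\,\nabla\Phi,\qquad\nabla\Phi(0,y)=I .
\]
Its determinant is one, because $A$ is trace-free. Part (d) of the next lemma justifies the notation. We denote the Hardy--Littlewood maximal operator in space by $\cM$, and we put $d(x)=\dist(x,\partial\Omega)$.

\begin{lem}\label{lem:flow}
Let $b\in\cU$ have the flow $\Phi$.
\begin{enumerate}[(a)]
\item If $b_n\wto b$ in $\cU$, then $f\circ\Phi_n(t)^{\pm1}\to f\circ\Phi(t)^{\pm1}$ in $L^2(B)$ for all $t$ and all $f\in L^2(B)$. The same holds in $L^2((0,T)\times B)$ for $f$ in that space.
\item If $G\in H^1((0,T)\times B)$, then $G\circ\Phi\in W^{1,1}(0,T;L^1(B))$ and $\dt(G\circ\Phi)=(\dt G+b\cdot\nabla G)\circ\Phi$.
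\item Put $\lambda_t(y)=c\int_0^t\cM|\nabla b|(s,\Phi(s,y))\dd s$, with a suitable constant $c=c(\Omega)\ge1$. For $y,y'$ outside a null set,
\[
e^{-\lambda_t(y)-\lambda_t(y')}|y-y'|\le|\Phi(t,y)-\Phi(t,y')|\le e^{\lambda_t(y)+\lambda_t(y')}|y-y'| .
\]
If $b\in L^2(0,T;V)$, then also $d\circ\Phi(t)\ge e^{-\lambda_t}d$ and $|\Phi(t)-\Id|\le\lambda_te^{\lambda_t}d$ a.e.\ in $\Omega$.
\item A Lipschitz map that agrees with $\Phi(t,\cdot)$ on a measurable set has the gradient $\nabla\Phi(t,\cdot)$ a.e.\ on that set. In particular, $\nabla\Phi(t,\cdot)$ is the approximate gradient of $\Phi(t,\cdot)$.
\end{enumerate}
\end{lem}

These facts go back to \cite{DL89,Lio96,CDL08,LBL04}. Short proofs are given in Appendix~\ref{sec:app}.

Let $(\hrho,\hnu)$ equal $(\rho_\rs,\nu_\rs)$ on $\hOms$ and $(\rho_\rf,\nu_\rf)$ on $B\setminus\hOms$. On $B\setminus\hOms$ we put $W=0$, $\cT=0$ and $F_0=I$. We abbreviate $\cT(y,F(t,y))$ by $\cT(F)$. The \emph{fields generated by} $b\in\cU$ are $\Phi$, $A$ and
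\begin{equation}\label{eq:fields}
F=\nabla\Phi\,F_0,\qquad\rho=\hrho\circ\Phi^{-1},\qquad\nu=\hnu\circ\Phi^{-1},\qquad\tau=\cT(F)\circ\Phi^{-1}.
\end{equation}
Since $\dt F=AF$, we have
\begin{equation}\label{eq:logF}
\log|F(t,y)|\le\log|F_0(y)|+\int_0^t|A(s,y)|\dd s .
\end{equation}
Hence \textbf{W3} and \eqref{eq:defT} give
\begin{gather}
\|\tau(t)\|_2\le C\Bigl(1+\bigl\|\log|F_0|\bigr\|_2+\int_0^t\|\nabla b\|_2\dd s\Bigr),\label{eq:taubound}\\
\int_{\hOms}W(y,F(t,y))\dd y-\int_{\hOms}W(y,F_0)\dd y=\int_0^t\!\!\int_B\tau:\nabla b\dd x\dd s.\label{eq:power}
\end{gather}

\subsection{The weak formulation}

\begin{defn}\label{def:weak}
A field $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ is a \emph{weak solution} of \eqref{eq:solid}, \eqref{eq:fluid}--\eqref{eq:ibc} on $[0,T]$ if the following holds for the fields generated by $b=u$. For all $\varphi\in C^1_c([0,T);V)$,
\begin{equation}\label{eq:WF}
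-\int_Q\rho u\cdot(\dt\varphi+u\cdot\nabla\varphi)+\int_Q\bigl(2\nu D(u)+\tau\bigr):\nabla\varphi=\int_\Omega\hrho\,u_0\cdot\varphi(0),
\end{equation}
and for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:EI}
\frac12\int_\Omega\rho|u|^2(t)+\int_{\hOms}W(\cdot,F(t))+\int_0^t\!\!\int_\Omega2\nu|D(u)|^2
\le\cE_0\coloneqq\frac12\int_\Omega\hrho\,|u_0|^2+\int_{\hOms}W(\cdot,F_0).
\end{equation}
A field on $(0,\infty)\times\Omega$ is a \emph{global} weak solution if it is a weak solution on every $[0,T]$.
\end{defn}

\begin{remark}
The phases of a weak solution are the measurable sets $\Omega_\rs(t)=\Phi(t,\hOms)$ and $\Omega_\rf(t)=\Omega\setminus\Omega_\rs(t)$. They neither mix nor interpenetrate, and $\tau=0$ in $\Omega_\rf(t)$. The kinematic condition in \eqref{eq:coupling} is expressed by $u(t)\in H^1(\Omega)^3$. The dynamic one is expressed by the use of a single test function for both phases. For piecewise smooth solutions, integration by parts leads back to Section~\ref{sec:problem}.

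We do not claim that $\Phi(t,\cdot)$ is continuous or weakly differentiable. By Lemma~\ref{lem:flow}(c) and the maximal inequality, it is bi-Lipschitz with constant $e^{2L}$ outside a set of measure at most $Ct\cE_0L^{-2}$, for every $L>0$.
\end{remark}

\section{The regularized problem and the main results}\label{sec:main}

\subsection{Weak solutions to the regularized problem}
For $0<\delta<1$, let $J_\delta$ be the convolution in space with a standard nonnegative radial mollifier supported in the ball of radius $\delta$, and let $J_0=\Id$. As in \cite{KCM24,BCM25}, we smooth the geometry in a way that preserves the energy structure. We convolve the velocity instead of the displacement, so that the regularized Lagrangian mapping is a diffeomorphism for all times.

\begin{defn}\label{def:reg}
Let $0\le\delta<1$. A field $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ is a \emph{$\delta$-solution} if, for the fields generated by $b=J_\delta u\in\cU$, the inequality \eqref{eq:EI} holds and
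\begin{equation}\label{eq:WFd}
-\int_Q\rho u\cdot(\dt\varphi+b\cdot\nabla\varphi)+\int_Q\bigl(2\nu D(u)+J_\delta\tau\bigr):\nabla\varphi=\int_\Omega\hrho\,u_0\cdot\varphi(0)
\end{equation}
for all $\varphi\in C^1_c([0,T);V)$. Thus $0$-solutions are weak solutions.
\end{defn}

\subsection{Main results on existence and compactness}

\begin{thm}\label{thm:existence}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\hOms\subset\Omega$ be measurable, and let $\rho_\rf,\rho_\rs,\nu_\rf,\nu_\rs>0$. Suppose that $W$ satisfies Assumption~\ref{asu:W}. Then for all data \eqref{eq:data} the FSI problem has a global weak solution.
\end{thm}

This is a consequence of the next result. Its case $\delta_n=0$ states that weak solutions are sequentially compact.

\begin{thm}\label{thm:compactness}
Under the same hypotheses, a global $\delta$-solution exists for every $\delta\in(0,1)$. Let $\delta_n\in[0,1)$ tend to zero, and let $u_n$ be $\delta_n$-solutions on $[0,T]$ with data $(u_{0,n},F_0)$, where $u_{0,n}\to u_0$ in $H$. Then there is a weak solution $u$ with data $(u_0,F_0)$ such that, along a subsequence,
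\begin{enumerate}[(a)]
\item $u_n\wto u$ in $L^2(0,T;V)$ and $u_n\to u$ in $L^2(Q)$,
\item $\Phi_n(t)\to\Phi(t)$ in $L^2(\Omega)$ for every $t$,
\item $\sup_{t\le T}|F_n-F|\to0$ in measure on $\Omega$, and $\tau_n\to\tau$ in $L^q(Q)$ for all $q<2$.
\end{enumerate}
\end{thm}

\subsection{Main results on uniqueness and consistency}
Quantities that belong to a solution $\bu$ carry a bar, and $\bar a=\dt\bu+\bu\cdot\nabla\bu$ denotes its acceleration.

\begin{defn}\label{def:strong}
A weak solution $\bu$ on $[0,T]$ is \emph{strong} if $F_0$ is bounded, $\bu\in H^1(0,T;H)\cap L^\infty(0,T;W^{1,\infty}(\Omega)^3)$, and there is a pressure $\bar\pi$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:strong}
\bar\rho\,\bar a=\dv\bar\sigma\ \text{ in the sense of distributions on }\Omega,\qquad\bar\sigma=2\bar\nu D(\bu)+\bar\tau-\bar\pi I,
\end{equation}
and such that
\begin{equation}\label{eq:m}
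m(t)\coloneqq1+\|\bar a(t)\|_{W^{1,\infty}(\Omega)}+\|\bar\pi(t)\|_\infty\quad\text{satisfies}\quad\int_0^Tt\,m(t)^2\dd t<\infty .
\end{equation}
\end{defn}

A classical solution, that is, one with a smooth interface that is smooth up to the boundary in each phase, is strong. Indeed, $\dt+\bu\cdot\nabla$ is tangent to the space-time interface, so $\bar a$ is continuous across it. The velocity gradient, the pressure and the elastic stress may jump. The weight in \eqref{eq:m} leaves room for an initial layer.

\begin{thm}\label{thm:ws}
Assume in addition that $\partial\Omega$ is smooth. Let $\bu$ be a strong solution on $[0,T]$ with data $(\bu_0,F_0)$. Then there is a constant $C$ such that every weak solution $u$ with data $(u_0,F_0)$ satisfies
\begin{equation}\label{eq:stability}
\operatorname*{ess\,sup}_{0<t<T}\|u(t)-\bu(t)\|_2^2+\int_0^T\|\nabla u\circ\Phi-\nabla\bu\circ\bar\Phi\|_2^2\dd t\le C\|u_0-\bu_0\|_2^2 .
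\end{equation}
In particular, if $u_0=\bu_0$, then $u=\bu$, $\Phi=\bar\Phi$ and $F=\bar F$.
\end{thm}

\begin{cor}[Weak-classical consistency]\label{cor:consistency}
In the setting of Theorem~\ref{thm:ws}, let $u_\delta$ be any $\delta$-solutions with the data of $\bu$. As $\delta\to0$, the whole family converges to $\bu$ on all of $[0,T]$, in the sense of Theorem~\ref{thm:compactness}.
\end{cor}

\begin{remark}
(a) The choice $W=0$ is allowed. Theorem~\ref{thm:ws} then gives weak-strong uniqueness for two immiscible fluids with arbitrary positive densities and viscosities and without surface tension, in the class of weak solutions of \cite[Chapter~2]{Lio96}.

(b) The proofs use only that $\hrho$ and $\hnu$ are measurable and lie between positive constants. They apply without change in two dimensions, with the scalar curl in Lemma~\ref{lem:elliptic}.
\end{remark}

\section{Approximate solutions: construction and uniform bounds}\label{sec:approx}

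Let $V_N$ be the span of the first $N$ eigenfunctions of the Stokes operator, and let $\Pi_N$ be the $L^2$-orthogonal projection onto $V_N$. Recall that $2\|D(v)\|_2^2=\|\nabla v\|_2^2$ for $v\in V$. Since $W\ge0$, the energy inequality bounds $u$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and hence in $L^{10/3}(Q)$ and in $L^{8/3}(0,T;L^4)$. By \eqref{eq:taubound}, it also bounds $\tau$ in $L^\infty(0,T;L^2)$. These bounds do not depend on $\delta$.

The velocities are compact by the argument of Lions \cite[Chapter~2]{Lio96}.

\begin{lem}\label{lem:vel}
Let $u_n$ be bounded in $L^\infty(0,T;H)$, with $u_n\wto u$ in $L^2(0,T;V)$. Let $\delta_n\to\delta$ in $[0,1)$, and consider the fields generated by $b_n=J_{\delta_n}u_n$ and by $b=J_\delta u$. Suppose that for each $\varphi\in\bigcup_NV_N$ the functions $t\mapsto\int_\Omega\rho_nu_n\cdot\varphi$ are bounded in $W^{1,4/3}(0,T)$ for large $n$. Then, on $(0,T)\times B$,
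\[
(\rho_n,\nu_n)\to(\rho,\nu)\ \text{ in }L^q\text{ for }q<\infty,\qquad(u_n,b_n)\to(u,b)\ \text{ in }L^q\text{ for }q<\tfrac{10}3 .
\]
\end{lem}

\begin{proof}
We have $b_n\wto b$ in $\cU$, so Lemma~\ref{lem:flow}(a) gives the first claim. Therefore $\rho_nu_n\wto\rho u$ in $L^2(Q)$. By the hypothesis, $\Pi_N(\rho_nu_n)\to\Pi_N(\rho u)$ strongly in $L^2(Q)$ for each $N$. Moreover, $\|u_n-\Pi_Nu_n\|_{L^2(Q)}\to0$ as $N\to\infty$, uniformly in $n$. It follows that $\int_Q\rho_n|u_n|^2\to\int_Q\rho|u|^2$. Expanding the square, we get $\int_Q\rho_n|u_n-u|^2\to0$. Interpolation with the bound in $L^{10/3}$ completes the proof.
\end{proof}

\begin{prop}\label{prop:regexist}
For every $\delta\in(0,1)$ there is a global $\delta$-solution.
\end{prop}

\begin{proof}
\textbf{Step 1: Continuity for fixed $\delta$.} Suppose that $u_k\to u$ in $L^2(0,T;H)$. Then $J_\delta u_k\to J_\delta u$ in $L^2(0,T;C^2(\overline B))$, so $\Phi_k$ and $\nabla\Phi_k$ converge uniformly. By \textbf{W3} and dominated convergence, $\cT(F_k)\to\cT(F)$ in $L^2$. Together with Lemma~\ref{lem:flow}(a), this gives
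\begin{equation}\label{eq:fixeddelta}
F_k\to F\ \text{ pointwise},\qquad(\rho_k,\nu_k,\tau_k)\to(\rho,\nu,\tau)\ \text{ in }L^2((0,T)\times B).
\end{equation}

\textbf{Step 2: Galerkin solutions.} Given $\tilde u\in C([0,T];V_N)$, take the fields generated by $b=J_\delta\tilde u$. Let $u$ solve the linear system of ordinary differential equations
\begin{equation}\label{eq:Galerkin}
\int_\Omega\rho(\dt u+b\cdot\nabla u)\cdot\varphi+\int_\Omega\bigl(2\nu D(u)+J_\delta\tau\bigr):\nabla\varphi=0\quad\text{for }\varphi\in V_N,\qquad u(0)=\Pi_Nu_0,
\end{equation}
in $V_N$. Its mass matrix is uniformly positive definite. Since $\rho$ is transported by $b$, the choice $\varphi=u$ gives
\begin{equation}\label{eq:Galenergy}
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho|u|^2+\int_\Omega2\nu|D(u)|^2=-\int_B\tau:\nabla J_\delta u .
\end{equation}
Put $Y_u(t)=\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2$. By \eqref{eq:taubound} and Young's inequality, $Y_u(t)\le C_1+C_1\int_0^tY_{\tilde u}$, with $C_1$ independent of $\tilde u$. The map $\tilde u\mapsto u$ therefore preserves the closed, bounded and convex set
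\[
\{v\in C([0,T];V_N):Y_v(t)\le C_1e^{C_1t}\text{ for all }t\}.
\]
It is continuous by \eqref{eq:fixeddelta}, and \eqref{eq:Galerkin} bounds its image in $W^{1,\infty}(0,T;V_N)$. Schauder's theorem provides a fixed point $u_N$. By \eqref{eq:Galenergy} and \eqref{eq:power}, it satisfies \eqref{eq:EI} with equality and with $\Pi_Nu_0$ in place of $u_0$. We carry out this construction with $T=N$.

\textbf{Step 3: The limit $N\to\infty$.} For $\varphi\in V_N$, equation \eqref{eq:Galerkin} is equivalent to
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho_Nu_N\cdot\varphi=\int_\Omega\bigl(\rho_Nu_N\otimes b_N-2\nu_ND(u_N)-J_\delta\tau_N\bigr):\nabla\varphi .
\]
For fixed $\varphi$ and $T$, the right-hand side is bounded in $L^{4/3}(0,T)$. Hence Lemma~\ref{lem:vel} and \eqref{eq:fixeddelta} apply to a diagonal subsequence on every $[0,T]$. The limit satisfies \eqref{eq:WFd} for test functions with values in some $V_N$, and then for all test functions by density.

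It remains to pass to the limit in \eqref{eq:EI}. Along a further subsequence, the kinetic energy converges for a.e.\ $t$. The elastic energy is lower semicontinuous by Fatou's lemma. So is the dissipation, because $\sqrt{\nu_N}D(u_N)\wto\sqrt\nu D(u)$ in $L^2(Q)$.
\end{proof}

\section{Approximate solutions: strong convergence of the elastic stress}\label{sec:comp}

Let $u_n$ be as in Theorem~\ref{thm:compactness}, and write $J_n=J_{\delta_n}$ and $b_n=J_nu_n$. By the uniform bounds and \eqref{eq:WFd}, Lemma~\ref{lem:vel} applies to a subsequence, with $\delta=0$. Let $u$ be the limit, and let $\Phi,A,F,\rho,\nu,\tau$ be the fields that it generates. We may assume that $\tau_n\wto\tau_*$ in $L^2((0,T)\times B)$. Our aim is to prove that $\tau_n\to\tau$.

In this section $p=\frac54$, so that $\frac1p=\frac12+\frac3{10}$. Functions on $(0,T)\times B$ are extended by zero to $\R^4$. We write $f_n\approx g_n$ if $f_n-g_n\to0$ in $L^p(Q)$. A sequence is called \emph{null} if it is supported in a fixed compact set and tends to zero weakly in $L^2(\R^4)$. By Rellich's theorem, a null sequence tends to zero strongly in $H^{-1}(\R^4)$. We also use repeatedly that a bounded sequence in $L^2$ is uniformly small in $L^p$ on sets of small measure.

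\subsection{The momentum equation in a frequency cone}
We call a Fourier multiplier on $\R^4$ \emph{admissible} if its symbol is smooth on $\R^4\setminus\{0\}$ and homogeneous of degree zero. An admissible multiplier $P$ is bounded on $L^q(\R^4)$ for $1<q<\infty$, by Mikhlin's theorem. For $a\in C_c^\infty(\R^4)$, the commutator $[P,a]$ is compact on $L^2(\R^4)$, see \cite[Lemma~1.7]{Tar90}.

\begin{lem}\label{lem:comm}
Let $P$ be admissible, let $P_n=J_n^kP$ with $k\in\{0,1,2\}$, and let $f_n$ be null. Then $P_n(af_n)\approx aP_nf_n$ for every scalar function $a\in L^\infty(\R^4)$.
\end{lem}

\begin{proof}
For $a\in C_c^\infty(\R^4)$ the difference tends to zero in $L^2$, since $[P,a]$ is compact and $[J_n,a]$ has norm at most $\delta_n\|\nabla a\|_\infty$. In general, let $K$ be a compact set containing $Q$ and the supports of the $f_n$. For $a'\in C_c^\infty(\R^4)$, H\"older's inequality gives
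\[
\|P_n((a-a')f_n)\|_{L^p(Q)}+\|(a-a')P_nf_n\|_{L^p(Q)}\le C\|a-a'\|_{L^{10/3}(K)}\|f_n\|_{L^2}.
\]
The right-hand side can be made small uniformly in $n$.
\end{proof}

Denote the frequency by $(\omega,\xi)\in\R\times\R^3$. Fix an even function $\theta\in C_c^\infty((-2,2);[0,1])$ with $\theta=1$ on $[-1,1]$. For $\Lambda\ge1$, let $\Theta_\Lambda$ be the multiplier with symbol $\theta_\Lambda=\theta(\omega/(\Lambda|\xi|))$. Let $P_\Lambda$ be the multiplier on matrix fields with symbol $\theta_\Lambda\mathsf P(\xi)$, where
\begin{equation}\label{eq:symbol}
\mathsf P(\xi)M=-|\xi|^{-4}\bigl(\xi\times(\xi\times M\xi)\bigr)\otimes\xi .
\end{equation}
Thus $\mathsf P(\xi)$ is the orthogonal projection onto $\{z\otimes\xi:z\cdot\xi=0\}$. Both multipliers are admissible, since $\theta_\Lambda$ vanishes in a conic neighborhood of the axis $\xi=0$. Moreover, $P_\Lambda$ is conjugate to $P_1$ by a dilation in time. Hence
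\begin{equation}\label{eq:uniform}
\text{the norm of $P_\Lambda$ on $L^p(\R^4)$ does not depend on $\Lambda$.}
\end{equation}

\begin{lem}\label{lem:elliptic}
Let $\Xi_n=2\nu_nD(u_n)+J_n\tau_n-2\nu D(u)-\tau_*$. Then $J_nP_\Lambda\Xi_n\approx0$ for every $\Lambda\ge1$.
\end{lem}

\begin{proof}
The sequence $\Xi_n$ is null. Test \eqref{eq:WFd} with $\curl\psi$, where $\psi\in C_c^\infty(Q)^3$, and subtract the limit of the resulting identity. In the sense of distributions on $Q$, we obtain
\[
\curl\dv\Xi_n=\curl\bigl(\dt(\rho_nu_n-\rho u)+\dv(\rho_nu_n\otimes b_n-\rho u\otimes u)\bigr).
\]
By Lemma~\ref{lem:vel}, the two differences on the right tend to zero in $L^p(Q)$. Let $\zeta\in C_c^\infty(Q)$. Then $\zeta\curl\dv\Xi_n\to0$ in $W^{-2,p}(\R^4)$. The commutator $[\curl\dv,\zeta]$ is a first-order operator with coefficients in $C_c^\infty(Q)$. Hence $[\curl\dv,\zeta]\Xi_n\to0$ in $H^{-2}(\R^4)$, and also in $W^{-2,p}(\R^4)$, because the supports lie in a fixed compact set. Therefore
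\[
\curl\dv(\zeta\Xi_n)\to0\quad\text{in }W^{-2,p}(\R^4).
\]

The symbol of $\curl\dv$ is $M\mapsto-\xi\times M\xi$. By \eqref{eq:symbol}, $P_\Lambda$ is the composition of $\curl\dv$ with a multiplier whose symbol is smooth on $\R^4\setminus\{0\}$ and homogeneous of degree $-2$. Split $P_\Lambda(\zeta\Xi_n)$ by a smooth frequency cutoff at the origin. The high-frequency part tends to zero in $L^p(\R^4)$, by Mikhlin's theorem. The low-frequency part tends to zero in $L^2(\R^4)$, because $\zeta\Xi_n$ is null. Lemma~\ref{lem:comm} now gives $\zeta P_\Lambda\Xi_n\approx0$.

Thus $P_\Lambda\Xi_n\to0$ in $L^p$ on compact subsets of $Q$. Since $\delta_n\to0$, the same is true of $J_nP_\Lambda\Xi_n$. This sequence is bounded in $L^2$, so it tends to zero in $L^p(Q)$.
\end{proof}

\subsection{Decomposition of the velocity gradient}
The following proposition is the central step of the existence proof.

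\begin{prop}\label{prop:decomp}
For every $\Lambda\ge1$ there are trace-free matrix fields $E_n$, $G_n$ and $r_n$ with
\begin{equation}\label{eq:decomp}
\nabla b_n-\nabla u=E_n+(\dt+b_n\cdot\nabla)G_n+r_n\quad\text{in }(0,T)\times B,
\end{equation}
such that the following holds with a constant $C$ independent of $\Lambda$ and $S$:
\begin{enumerate}[(i)]
\item $E_n$ is bounded in $L^2(\R^4)$, and for every measurable set $S\subset Q$,
\[
\limsup_{n\to\infty}\|E_n\|_{L^p(S)}\le C\limsup_{n\to\infty}\|\tau_n-\tau\|_{L^p(S)};
\]
\item $G_n$ is bounded in $H^1(\R^4)$ and tends to zero in $L^2(\R^4)$;
\item $\limsup_{n\to\infty}\|r_n\|_{L^p((0,T)\times B)}\le C/\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_n=\nabla(u_n-u)$, which is null, and set $E_n=J_n\Theta_\Lambda K_n$. The Fourier transform of $K_n$ has the form $z\otimes\xi$ with $z\cdot\xi=0$. Hence $P_\Lambda K_n=\Theta_\Lambda K_n$ and $P_\Lambda K_n^\top=0$. Furthermore,
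\[
\Xi_n-\nu(K_n+K_n^\top)-J_n(\tau_n-\tau_*)=2(\nu_n-\nu)D(u_n)+J_n\tau_*-\tau_*\to0\quad\text{in }L^p(\R^4).
\]
Apply $J_nP_\Lambda$, and use Lemma~\ref{lem:elliptic} and Lemma~\ref{lem:comm} with $a=\nu$. This yields $\nu E_n\approx-J_n^2P_\Lambda(\tau_n-\tau_*)$. Lemma~\ref{lem:comm} with $a=\mathbf 1_S$ then gives
\[
\mathbf 1_S\,\nu E_n\approx-J_n^2P_\Lambda\bigl(\mathbf 1_S(\tau_n-\tau_*)\bigr).
\]
By \eqref{eq:uniform} and the lower bound for $\nu$, we obtain (i) with $\tau_*$ in place of $\tau$. Since $\|\tau_*-\tau\|_{L^p(S)}\le\liminf_n\|\tau_n-\tau\|_{L^p(S)}$, assertion (i) follows.

Define $G_n$ and $L_n$ through their Fourier transforms:
\[
\mathcal FG_n=\frac{1-\theta_\Lambda}{i\omega}\,\mathbf 1_{\{|(\omega,\xi)|>1\}}\,\mathcal F(J_nK_n),\qquad
\mathcal FL_n=(1-\theta_\Lambda)\,\mathbf 1_{\{|(\omega,\xi)|\le1\}}\,\mathcal F(J_nK_n).
\]
These fields are real and trace-free, and $J_nK_n=E_n+\dt G_n+L_n$. On the support of $1-\theta_\Lambda$ we have $|\omega|\ge\Lambda|\xi|\ge|\xi|$. Plancherel's theorem therefore gives
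\[
\|G_n\|_{L^2}+\|L_n\|_{L^2}\le C\|K_n\|_{H^{-1}}\to0,\qquad\|\dt G_n\|_{L^2}\le\|K_n\|_{L^2},\qquad\|\nabla G_n\|_{L^2}\le\Lambda^{-1}\|K_n\|_{L^2}.
\]
This proves (ii). Finally, \eqref{eq:decomp} holds with $r_n=L_n+(J_n\nabla u-\nabla u)-b_n\cdot\nabla G_n$. The first two terms tend to zero in $L^2$. The last one is bounded by $C/\Lambda$ in $L^p$, because $b_n$ is bounded in $L^{10/3}$.
\end{proof}

\subsection{Two estimates along trajectories}
Part (a) of the next lemma uses the growth condition \textbf{W3}. The important point is that its constant depends on only one of the two trajectories.

\begin{lem}\label{lem:ode}
Let $A,M\in L^1(0,T)$ be trace-free matrix functions. Let $\dot F=AF$ and $\dot F'=(A+M)F'$, with $F(0)=F'(0)\in\SL$. Suppose that $|F|\le R$ on $[0,T]$, and put $\beta(t)=\int_0^t|M|$.
\begin{enumerate}[(a)]
\item We have $|F'-F|\le R(e^{R^3\beta}-1)$ and $|\cT(y,F')-\cT(y,F)|\le C_R\,\beta$ on $[0,T]$.
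\item If $M=\dot g$ and $\|A\|_{L^1}+\|M\|_{L^1}\le R$, then $\sup_t|F'-F|\le C_R\sup_t|g|$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $Z=F^{-1}F'-I$ satisfies $\dot Z=F^{-1}MF(I+Z)$ and $Z(0)=0$. Thus $|\dot Z|\le R^3|M|(1+|Z|)$, and $|Z|\le e^{R^3\beta}-1$. Since $F'-F=FZ$, the first bound follows. If $\beta\le1$, the second bound follows from the first and \textbf{W2}. If $\beta>1$, we use $\log|F'|\le\log R+R^3\beta$ and \textbf{W3} to get $|\cT(y,F')|+|\cT(y,F)|\le C_R\beta$.

For (b), we integrate by parts:
\[
Z(t)=\int_0^tF^{-1}\dot gF'\dd s=\bigl[F^{-1}gF'\bigr]_0^t+\int_0^tF^{-1}\bigl(Ag-g(A+M)\bigr)F'\dd s .
\]
Both $F^{-1}$ and $F'$ are bounded in terms of $R$, which proves the claim.
\end{proof}

\subsection{Compactness for the deformation gradient}

\begin{prop}\label{prop:stress}
We have $\sup_{t\le T}|F_n-F|\to0$ in measure on $\Omega$, and $\tau_n\to\tau$ in $L^q((0,T)\times B)$ for all $q<2$.
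\end{prop}

\begin{proof}
Let $e_n=|\cT(F_n)-\cT(F)|$. This sequence is bounded in $L^2$ and vanishes for $y\notin\hOms$. For $R>0$ put
\[
U=\Bigl\{y\in\Omega:\sup_{t\le T}|F(t,y)|\le R\Bigr\},\qquad\cD(t)=\limsup_{n\to\infty}\int_0^t\!\!\int_Ue_n^p\dd y\dd s .
\]
The function $\cD$ is bounded and nondecreasing. By \eqref{eq:logF}, $|\Omega\setminus U|\to0$ as $R\to\infty$. We shall show that $\cD=0$.

Fix $\Lambda\ge1$ and compose \eqref{eq:decomp} with $\Phi_n$. By Lemma~\ref{lem:flow}(b), we have $A_n=A+M_n+\dt g_n$, where
\[
g_n=G_n\circ\Phi_n,\qquad M_n=(E_n+r_n)\circ\Phi_n+\nabla u\circ\Phi_n-\nabla u\circ\Phi .
\]
Let $F_n'$ solve $\dt F_n'=(A+M_n)F_n'$ with $F_n'(0)=F_0$.

\textbf{Step 1: The material derivative has no effect.} By Proposition~\ref{prop:decomp}(ii), $g_n\to0$ in $L^p(Q)$, and $\dt g_n$ is bounded in $L^p(Q)$. The inequality
\[
\sup_t|g_n|^p\le\frac1T\int_0^T|g_n|^p\dd t+p\int_0^T|g_n|^{p-1}|\dt g_n|\dd t
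\]
shows that $\sup_t|g_n|\to0$ in $L^p(\Omega)$. Consider the set of those $y\in\Omega$ for which $\sup_t|F_n|$ or $\int_0^T(|A_n|+|\dt g_n|)\dd t$ exceeds $R'$. By \eqref{eq:logF} and Chebyshev's inequality, its measure tends to zero as $R'\to\infty$, uniformly in $n$. Outside this set we apply Lemma~\ref{lem:ode}(b) to the pair $F_n$, $F_n'$. Using also \textbf{W2}, we find that
\begin{equation}\label{eq:step1}
\sup_t|F_n-F_n'|+\sup_t|\cT(F_n)-\cT(F_n')|\to0\quad\text{in measure on }\Omega .
\end{equation}
Let $\eps_n=\min\{e_n,|\cT(F_n)-\cT(F_n')|\}$. This sequence is bounded in $L^2(Q)$ and tends to zero in measure, so it tends to zero in $L^p(Q)$. We have $e_n\le|\cT(F_n')-\cT(F)|+\eps_n$. Hence Lemma~\ref{lem:ode}(a) gives
\begin{equation}\label{eq:pointwise}
e_n(t,y)\le C_R\int_0^t|M_n(s,y)|\dd s+\eps_n(t,y)\qquad\text{for }y\in U .
\end{equation}

\textbf{Step 2: Localization on a tube of trajectories.} Fix $t$, and let $S_n$ and $S\subset Q$ be the images of $(0,t)\times U$ under the maps $(s,y)\mapsto(s,\Phi_n(s,y))$ and $(s,y)\mapsto(s,\Phi(s,y))$. By Lemma~\ref{lem:flow}(a), the measure of their symmetric difference tends to zero. Hence they can be interchanged in the $L^p$ norms of sequences bounded in $L^2$. The same lemma gives $\tau\circ\Phi_n\to\cT(F)$ and $\nabla u\circ\Phi_n\to\nabla u\circ\Phi$ in $L^2$. In particular,
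\[
\limsup_{n\to\infty}\|\tau_n-\tau\|_{L^p(S)}^p=\limsup_{n\to\infty}\|\cT(F_n)-\tau\circ\Phi_n\|^p_{L^p((0,t)\times U)}=\cD(t).
\]
Likewise, $\|E_n\circ\Phi_n\|_{L^p((0,t)\times U)}=\|E_n\|_{L^p(S)}+o(1)$. Parts (i) and (iii) of Proposition~\ref{prop:decomp} now yield
\begin{equation}\label{eq:step2}
\limsup_{n\to\infty}\int_0^t\!\!\int_U|M_n|^p\dd y\dd s\le C\bigl(\cD(t)+\Lambda^{-p}\bigr).
\end{equation}

\textbf{Step 3: Conclusion.} We combine \eqref{eq:pointwise} and \eqref{eq:step2}, using H\"older's inequality in time and the reverse Fatou lemma. The latter applies because $M_n$ is bounded in $L^p(Q)$. The result is
\[
\cD(t)\le C_{R,T}\int_0^t\bigl(\cD(s)+\Lambda^{-p}\bigr)\dd s .
\]
Neither $\cD$ nor $C_{R,T}$ depends on $\Lambda$. We let $\Lambda\to\infty$ and obtain $\cD=0$ from Gronwall's lemma. Since $R$ is arbitrary, $e_n\to0$ in measure, and hence in $L^q$ for $q<2$. By Lemma~\ref{lem:flow}(a),
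\[
\tau_n-\tau=\bigl(\cT(F_n)-\cT(F)\bigr)\circ\Phi_n^{-1}+\bigl(\cT(F)\circ\Phi_n^{-1}-\cT(F)\circ\Phi^{-1}\bigr)\to0\quad\text{in }L^q .
\]
Finally, let $\eps>0$. From \eqref{eq:step1}, the first bound in Lemma~\ref{lem:ode}(a), and \eqref{eq:step2} with $\cD=0$, we get
\[
\limsup_{n\to\infty}\bigl|\{y\in U:\sup\nolimits_t|F_n-F|>\eps\}\bigr|\le C_{R,T,\eps}\,\Lambda^{-p}.
\]
It remains to let $\Lambda\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Passing to the limit in the regularized weak formulation}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
Global $\delta$-solutions exist by Proposition~\ref{prop:regexist}. Assertions (a), (b) and (c) follow from Lemma~\ref{lem:vel}, from Lemma~\ref{lem:flow}(a) applied to the coordinate functions, and from Proposition~\ref{prop:stress}, respectively. Consequently,
\[
\rho_nu_n\wto\rho u,\qquad\nu_nD(u_n)\wto\nu D(u),\qquad J_n\tau_n\wto\tau\qquad\text{in }L^2(Q),
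\]
and $\rho_nu_n\otimes b_n\wto\rho u\otimes u$ in $L^{4/3}(0,T;L^2(\Omega))$. Thus \eqref{eq:WFd} turns into \eqref{eq:WF}. For every $t$ we have $F_n(t)\to F(t)$ in measure, so Fatou's lemma applies to the elastic energy. The other terms in \eqref{eq:EI} are treated as in Step~3 of the proof of Proposition~\ref{prop:regexist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take global $\delta_n$-solutions with $\delta_n=2^{-n}$. Apply Theorem~\ref{thm:compactness} for $T=1,2,\dots$, and choose a diagonal subsequence.
\end{proof}

\section{Weak-strong uniqueness and weak-classical consistency}\label{sec:ws}

Let $u$ and $\bu$ be as in Theorem~\ref{thm:ws}. In this section all spatial integrals are over $\Omega$. Constants may depend on $\bu$, $F_0$, $T$, $\Omega$ and the material, but not on $u$. The flow $\bar\Phi$ is uniformly bi-Lipschitz, and $\bar A$, $\bar F$ and $\bar\tau$ are bounded. We introduce the relative deformation, the transported velocity gradient and the accumulated error:
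\[
\Psi=\bar\Phi\circ\Phi^{-1},\qquad\As=\nabla\bu\circ\Psi=\bar A\circ\Phi^{-1},\qquad
\ell(t)=\int_0^t\|A-\bar A\|_2\dd s=\int_0^t\|\nabla u-\As\|_2\dd s .
\]
The map $\Psi(t)$ preserves measure, and $\bar\rho\circ\Psi=\rho$ and $\bar\nu\circ\Psi=\nu$. Thus the jumps of the coefficients cause no error in this comparison. Moreover, Lemma~\ref{lem:ode}(a), with $\bar F$ as the bounded trajectory, gives
\begin{equation}\label{eq:stressdiff}
\|\tau-\bar\tau\circ\Psi\|_2=\|\cT(F)-\cT(\bar F)\|_2\le C\ell .
\end{equation}

\subsection{Lipschitz approximation of the relative deformation}

\begin{lem}\label{lem:lip}
For each $t$ there are a map $\tPsi\colon\Omega\to\Omega$ with Lipschitz constant at most $C$ and a set $\cN\subset\Omega$ such that $\tPsi=\Psi(t)$ on $\Omega\setminus\cN$, and
\[
|\tPsi-\Id|\le\tfrac12d,\qquad|\cN|\le C\ell(t)^2,\qquad\|\nabla\tPsi-I\|_2+\|\tPsi-\Id\|_2+\|\Psi(t)-\Id\|_2\le C\ell(t).
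\]
\end{lem}

\begin{proof}
Extend $\As$ by zero, and let
\[
h(y)=\int_0^t\cM|\nabla u-\As|(s,\Phi(s,y))\dd s,\qquad U=\{y\in\Omega:h(y)\le1\},
\]
where we remove from $U$ the null sets of Lemma~\ref{lem:flow}(c). The maximal inequality gives $\|h\|_2\le C\ell$, and so $|\Omega\setminus U|\le C\ell^2$. Since $\As$ is bounded, we have $\lambda_t\le C$ on $U$. By Lemma~\ref{lem:flow}(c), applied to $u$ and to $\bu$, the function $z=\Psi(t)-\Id$ is Lipschitz on $\Phi(t,U)$ and satisfies $|z|\le Cd$ there. It therefore remains Lipschitz if we set $z=0$ outside $\Omega$. We extend it from $\Phi(t,U)\cup(\R^3\setminus\Omega)$ to $\R^3$ with Lipschitz constant at most $C$.

On $U$ we have $(\Id+z)\circ\Phi=\bar\Phi$. Because $\Phi$ preserves measure, $z$ is differentiable at $\Phi(t,y)$ for a.e.\ $y$. By Lemma~\ref{lem:flow}(d) and the chain rule,
\[
\nabla z\circ\Phi=\nabla\bar\Phi\,(\nabla\Phi)^{-1}-I=(\bar F-F)F^{-1}\quad\text{a.e.\ on }U .
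\]
On $U$ we also have $\int_0^t|A-\bar A|\le h\le1$ a.e., so Lemma~\ref{lem:ode}(a) bounds the right-hand side by $Ch$. Hence $\|\nabla z\|_2^2\le C\|h\|_2^2+C|\Omega\setminus U|\le C\ell^2$. Hardy's inequality then gives
\[
|\{|z|>d/2\}|\le4\|z/d\|_2^2\le C\ell^2 .
\]
Let $\tilde z(x)$ be the projection of $z(x)$ onto the closed ball of radius $d(x)/2$ about the origin. This function is again Lipschitz. Put $\tPsi=\Id+\tilde z$ and $\cN=(\Omega\setminus\Phi(t,U))\cup\{|z|>d/2\}$. The assertions follow from Poincar\'e's inequality, since $\nabla\tilde z=\nabla z$ a.e.\ outside $\cN$, while $\nabla\tilde z$ and $\Psi$ are bounded on $\cN$.
\end{proof}

The map $\tPsi$ is used only to prove estimates at a fixed time, so its dependence on $t$ plays no role. Its first use is to transfer the momentum equation of $\bu$ to the geometry of $u$.

\begin{lem}\label{lem:piola}
For a.e.\ $t$ and all $\varphi\in V$,
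\[
\Bigl|\int\rho\,\bar a\cdot\varphi+\int\bigl(2\nu\sym\As+\bar\tau\circ\Psi\bigr):\nabla\varphi\Bigr|\le Cm\ell\,\|\nabla\varphi\|_2 .
\]
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)^3$. The set $\tPsi(\supp\varphi)$ is compact in $\Omega$. By \eqref{eq:strong}, we have $\dv J_\eps\bar\sigma=J_\eps(\bar\rho\bar a)$ near this set for small $\eps$. The Piola identity $\dv\cof\nabla\tPsi=0$, which holds for all Lipschitz maps, gives
\[
\int\bigl((J_\eps\bar\sigma)\circ\tPsi\,\cof\nabla\tPsi\bigr):\nabla\varphi+\int\det\nabla\tPsi\;\bigl(J_\eps(\bar\rho\bar a)\circ\tPsi\bigr)\cdot\varphi=0 .
\]
The set $\cN$ contributes at most $Cm|\cN|^{1/2}\|\nabla\varphi\|_2$. Outside $\cN$, the map $\tPsi=\Psi$ preserves measure, so we can let $\eps\to0$ by dominated convergence. We also have $|\cof\nabla\tPsi-I|+|\det\nabla\tPsi-1|\le C|\nabla\tPsi-I|$. Lemma~\ref{lem:lip} therefore yields
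\[
\Bigl|\int(\bar\sigma\circ\Psi):\nabla\varphi+\int\rho\,(\bar a\circ\Psi)\cdot\varphi\Bigr|\le Cm\ell\,\|\nabla\varphi\|_2 .
\]
By density this holds for all $\varphi\in H_0^1(\Omega)^3$, and for $\varphi\in V$ the pressure drops out. Finally, $\|\bar a\circ\Psi-\bar a\|_2\le Cm\|\Psi-\Id\|_2\le Cm\ell$.
\end{proof}

\subsection{Construction of the test function}
The natural comparison field $\bu\circ\Psi$ is not an admissible test function. We replace it by the unique $v(t)\in V$ with
\begin{equation}\label{eq:defv}
\int\nabla v:\nabla\varphi=\int\As:\nabla\varphi\qquad\text{for all }\varphi\in V .
\end{equation}
Equivalently, $v(t)$ minimizes $\|\nabla v-\As(t)\|_2$ over $V$.

We use three standard facts on smooth bounded domains, see \cite[Theorems~III.3.1 and~IV.6.1]{Gal11}. First, every $f\in L^2(\Omega)$ with mean zero is the divergence of a field whose $H^1_0$ norm is at most $C\|f\|_2$. Second, the solution of \eqref{eq:defv} satisfies $\|v\|_{W^{1,4}}\le C\|\As\|_4$. Third, for $\psi\in L^2(\Omega)^3$ the Stokes problem
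\begin{equation}\label{eq:stokes}
-\Delta\varphi+\nabla\varpi=\psi,\qquad\varphi\in V,
\end{equation}
has a solution with $\|\varphi\|_{H^2}+\|\nabla\varpi\|_2\le C\|\psi\|_2$. In particular, $v\in L^\infty(0,T;W^{1,4})$, and $v$ is bounded.

\begin{lem}\label{lem:v}
We have $v\in H^1(0,T;H)$ and $v(0)=\bu_0$. For a.e.\ $t$,
\begin{gather}
\|\nabla v-\As\|_2+\|v-\bu\|_2\le C\ell,\label{eq:v1}\\
\|\dt v+u\cdot\nabla v-\bar a\|_{6/5}\le C\bigl(\|u-v\|_2+m\ell\bigr).\label{eq:v2}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1: Proof of \eqref{eq:v1}.} The field $v_0=\bu\circ\tPsi$ is Lipschitz and vanishes on $\partial\Omega$, and $\nabla v_0=\As\nabla\tPsi$ a.e.\ outside $\cN$. By Lemma~\ref{lem:lip},
\[
\|\nabla v_0-\As\|_2+\|v_0-\bu\|_2\le C\ell .
\]
Since $\As$ is trace-free, $\|\dv v_0\|_2\le C\ell$. Hence there is $v_1\in V$ with $\|\nabla(v_1-v_0)\|_2\le C\ell$. Minimality gives $\|\nabla v-\As\|_2\le\|\nabla v_1-\As\|_2\le C\ell$. Poincar\'e's inequality for $v-v_0$ completes the proof of \eqref{eq:v1}.

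\textbf{Step 2: The time derivative.} We have $\dt\nabla\bar\Phi=\bar A\nabla\bar\Phi$. Differentiating $\dt^2\bar\Phi=\bar a\circ\bar\Phi$ in $y$, we also get $\dt^2\nabla\bar\Phi=(\nabla\bar a\circ\bar\Phi)\nabla\bar\Phi$. So $\bar A(\cdot,y)$ is locally absolutely continuous on $(0,T]$ for a.e.\ $y$, with
\[
\dt\bar A=\nabla\bar a\circ\bar\Phi-\bar A^2,\qquad|\dt\bar A|\le Cm .
\]
Let $\psi\in L^2(\Omega)^3$, let $(\varphi,\varpi)$ solve \eqref{eq:stokes}, and extend $\varphi$ boundedly to $H^2(\R^3)^3$. By \eqref{eq:defv},
\[
\int v\cdot\psi=\int\nabla v:\nabla\varphi=\int\As:\nabla\varphi=\int\bar A:(\nabla\varphi\circ\Phi).
\]
Lemma~\ref{lem:flow}(b) now gives
\begin{equation}\label{eq:dtv}
\frac{\mathrm d}{\mathrm dt}\int v\cdot\psi=\int\dt\bar A:(\nabla\varphi\circ\Phi)+\int\As:(u\cdot\nabla)\nabla\varphi .
\end{equation}
The right-hand side is bounded by $C(m+\|u\|_2)\|\psi\|_2$. Hence $v\in H^1(\eps,T;H)$ for all $\eps>0$.

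\textbf{Step 3: Comparison with $\bu$.} Identity \eqref{eq:dtv} also holds for the weak solution $u=\bu$, for which $\As=\nabla\bu$ and $v=\bu$. We subtract the two versions and put $g=v-\bu$:
\begin{equation}\label{eq:dtg}
\begin{aligned}
\int\dt g\cdot\psi={}&\int\dt\bar A:(\nabla\varphi\circ\Phi-\nabla\varphi\circ\bar\Phi)+\int\As:((u-\bu)\cdot\nabla)\nabla\varphi\\
&+\int(\As-\nabla v):(\bu\cdot\nabla)\nabla\varphi+\int\nabla g:(\bu\cdot\nabla)\nabla\varphi .
\end{aligned}
\end{equation}
By the pointwise inequality \eqref{eq:maximal}, the first term on the right is bounded by
\[
Cm\int|\Phi-\bar\Phi|\,\bigl(\cM|\nabla^2\varphi|\circ\Phi+\cM|\nabla^2\varphi|\circ\bar\Phi\bigr)\le Cm\,\|\Psi-\Id\|_2\|\psi\|_2\le Cm\ell\,\|\psi\|_2 .
\]
The second and third terms are bounded by $C(\|u-\bu\|_2+\ell)\|\psi\|_2$. In the last term we integrate by parts twice, using $g\in V$ and $\dv\bu=0$:
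\[
\int\nabla g:(\bu\cdot\nabla)\nabla\varphi=\int(\bu\cdot\nabla g)\cdot\Delta\varphi-\int g_i\,\partial_j\bu_k\,\partial_j\partial_k\varphi_i .
\]
This holds for smooth $\varphi$, and hence for $\varphi\in H^2$. Next we insert $\Delta\varphi=\nabla\varpi-\psi$ and use
\[
\int(\bu\cdot\nabla g)\cdot\nabla\varpi=\int(g\cdot\nabla\bu)\cdot\nabla\varpi .
\]
For smooth $\varpi$, both sides equal $-\int(g\otimes\bu):\nabla^2\varpi$, and the general case follows by density. Thus the last term in \eqref{eq:dtg} differs from $-\int(\bu\cdot\nabla g)\cdot\psi$ by at most $C\|g\|_2\|\psi\|_2$. Letting $\psi$ run through a countable dense set and using \eqref{eq:v1}, we obtain
\begin{equation}\label{eq:Dg}
\|\dt g+\bu\cdot\nabla g\|_2\le C\bigl(\|u-\bu\|_2+m\ell\bigr)\quad\text{for a.e.\ }t .
\end{equation}

We have $\ell(t)\le\sqrt t\,\|\nabla u-\As\|_{L^2(Q)}$, so $m\ell\in L^2(0,T)$ by \eqref{eq:m}. Hence $g\in H^1(0,T;H)$, and $g(0)=0$ by \eqref{eq:v1}. Finally,
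\[
\dt v+u\cdot\nabla v-\bar a=\dt g+\bu\cdot\nabla g+(u-\bu)\cdot\nabla v .
\]
The last term is bounded in $L^{6/5}$ by $\|u-\bu\|_2\|\nabla v\|_3$. Since $\|u-\bu\|_2\le\|u-v\|_2+C\ell$, estimate \eqref{eq:v2} follows from \eqref{eq:Dg}.
\end{proof}

\subsection{The relative energy inequality}

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Put $\Sigma=2\nu D(u)+\tau$ and $\dot v=\dt v+u\cdot\nabla v$. For a.e.\ $t$ we have
\begin{align*}
\frac12\int\rho|u|^2(t)-\frac12\int\hrho\,|u_0|^2&\le-\int_0^t\!\!\int\Sigma:\nabla u,\\
\int\rho u\cdot v\,(t)-\int\hrho\,u_0\cdot\bu_0&=\int_0^t\!\!\int\bigl(\rho u\cdot\dot v-\Sigma:\nabla v\bigr),\\
\frac12\int\rho|v|^2(t)-\frac12\int\hrho\,|\bu_0|^2&=\int_0^t\!\!\int\rho v\cdot\dot v .
\end{align*}
The first line is \eqref{eq:EI} combined with \eqref{eq:power}. The second is \eqref{eq:WF}, tested with $v$ times a cutoff in time. This is justified by mollification in time, because $v\in H^1(0,T;H)\cap L^4(0,T;V)$ and $\rho u\otimes u\in L^{4/3}(0,T;L^2)$. The third is Lemma~\ref{lem:flow}(b) for $G=\frac12|v|^2$, multiplied by $\hrho$ and integrated.

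For $w=u-v$, these three relations give
\[
\frac12\int\rho|w|^2(t)+\int_0^t\!\!\int\bigl(\Sigma:\nabla w+\rho\dot v\cdot w\bigr)\le\frac12\int\hrho\,|u_0-\bu_0|^2 .
\]
We subtract the expression estimated in Lemma~\ref{lem:piola}, with $\varphi=w$. By \eqref{eq:v2} and the embedding $V\hookrightarrow L^6$,
\begin{multline*}
\frac12\int\rho|w|^2(t)+\int_0^t\!\!\int\bigl(2\nu\sym(\nabla u-\As)+\tau-\bar\tau\circ\Psi\bigr):\nabla w\\
\le C\|u_0-\bu_0\|_2^2+C\int_0^t\bigl(\|w\|_2+m\ell\bigr)\|\nabla w\|_2\dd s .
\end{multline*}
Now write $\nabla u-\As=\nabla w+(\nabla v-\As)$, and use \eqref{eq:v1}, \eqref{eq:stressdiff} and Korn's identity. By Young's inequality, the bounded function $Y(t)=\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2$ satisfies
\[
Y(t)\le C\|u_0-\bu_0\|_2^2+C\int_0^t\bigl(\|w\|_2^2+m^2\ell^2\bigr)\dd s .
\]
Again by \eqref{eq:v1}, we have $\ell'\le\|\nabla w\|_2+C\ell$. Hence $\ell(t)\le C\int_0^t\|\nabla w\|_2$, and so $\ell(t)^2\le Ct\,Y(t)$. We arrive at
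\[
Y(t)\le C\|u_0-\bu_0\|_2^2+C\int_0^t\bigl(1+s\,m(s)^2\bigr)Y(s)\dd s .
\]
Gronwall's lemma and \eqref{eq:m} give $Y+\ell^2\le C\|u_0-\bu_0\|_2^2$. This proves \eqref{eq:stability}, since $\|u-\bu\|_2\le\|w\|_2+C\ell$ and $\|A-\bar A\|_2\le\|\nabla w\|_2+C\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consistency}]
By Theorem~\ref{thm:compactness}, every sequence $\delta_n\to0$ has a subsequence along which $u_{\delta_n}$ converges to a weak solution. By Theorem~\ref{thm:ws}, this limit is $\bu$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For an incompressible Kelvin--Voigt solid of Hencky type in direct contact with a viscous fluid, we have obtained the basic results of Leray's theory: global existence at finite energy, sequential compactness and weak-strong uniqueness. None of them requires regularity of the interface of the weak solution. Existence uses that the elliptic estimate of Proposition~\ref{prop:decomp} holds on arbitrary measurable sets. Uniqueness uses that the coefficients of two solutions agree exactly when they are compared particle by particle.

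Three extensions lie beyond these arguments. For stored energies of polynomial growth, the energy bounds the stress only in $L^1$, and Lemma~\ref{lem:ode}(a) fails. For a purely elastic solid, the velocity is not controlled in $H^1$, so Lemma~\ref{lem:DL} is not available. For the permeable interface of \cite{KCM24,BCM25,KCM25}, the velocities of the fluid and of the skeleton do not form a single Sobolev field. A theory of direct contact for that model would have to control their jump on a rough interface.

\appendix

\section{Flows of Sobolev vector fields}\label{sec:app}

We use two classical pointwise inequalities, see \cite[Appendix~A]{CDL08} and \cite{Haj99}. If $f\in H^1(\R^3)$, then for $x,x'$ outside a null set,
\begin{equation}\label{eq:maximal}
|f(x)-f(x')|\le c|x-x'|\bigl(\cM|\nabla f|(x)+\cM|\nabla f|(x')\bigr).
\end{equation}
If $f\in H_0^1(\Omega)$ and $\Omega$ is a bounded Lipschitz domain, then
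\begin{equation}\label{eq:hardy}
|f|\le c\,d\,\cM|\nabla f|\quad\text{a.e.\ in }\Omega .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
(a) The composition operators are unitary on $L^2(B)$, so it suffices to consider bounded $f$. The functions $f_n=f\circ\Phi_n^{-1}$ are uniformly bounded, and $\dt f_n=-\dv(b_nf_n)$ is bounded in $L^2(0,T;H^{-1}(B))$. Every subsequence therefore has a further subsequence that converges in $C([0,T];H^{-1}(B))$ to some $f_*$. Then $b_nf_n\to bf_*$ in the sense of distributions, and Lemma~\ref{lem:DL} gives $f_*=f\circ\Phi^{-1}$. For each $t$ we have $f_n(t)\wto f_*(t)$ in $L^2(B)$ with equal norms, so the convergence is strong. If unitary operators converge strongly to a unitary operator, then so do their inverses. The statement in space-time follows by dominated convergence.

(b) The formula holds for smooth $G$. If $G_k\to G$ in $H^1((0,T)\times B)$, then $\dt G_k+b\cdot\nabla G_k\to\dt G+b\cdot\nabla G$ in $L^1$. Composition with $\Phi$ is an isometry of $L^1$, so the formula passes to the limit.

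(c) By Fubini's theorem and preservation of measure, almost every trajectory avoids, for a.e.\ $s$, the null sets in \eqref{eq:maximal} and \eqref{eq:hardy} for $f=b(s)$. For two such trajectories, \eqref{eq:maximal} shows that the distance $\gamma(s)=|\Phi(s,y)-\Phi(s,y')|$ satisfies $|\dot\gamma|\le\gamma\,\partial_s(\lambda_s(y)+\lambda_s(y'))$. Gronwall's lemma gives the first claim. Similarly, \eqref{eq:hardy} gives $|\partial_s(d\circ\Phi)|\le|\partial_s\Phi|\le(d\circ\Phi)\,\partial_s\lambda_s$. Hence $e^{-\lambda_s}d\le d\circ\Phi(s)\le e^{\lambda_s}d$, and integration in $s$ gives the bound for $|\Phi(t)-\Id|$.

(d) Extend $\Phi$ by the identity outside $B$. Fix a unit vector $e$, and let $Z_h=h^{-1}(\Phi(\cdot,y+he)-\Phi(\cdot,y))$ for $0<h<1$. Given $\eps>0$, write $b=b'+b''$, where $b'$ is smooth with compact support and $\|\nabla b''\|_{L^2((0,T)\times\R^3)}\le\eps$. We use Taylor's formula for $b'$ and \eqref{eq:maximal} for $b''$. This gives $Z_h(0)=e$ and $\dt Z_h=AZ_h+r_h$, with
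\[
|r_h|\le C_\eps h|Z_h|^2+C|Z_h|\bigl(\cM|\nabla b''|(\cdot,\Phi(\cdot,y+he))+\cM|\nabla b''|(\cdot,\Phi(\cdot,y))\bigr).
\]
Consider the set of $y\in B$ with $\lambda_T(y)\le L$ and $\lambda_T(y+he)\le L$. Its complement in $B$ has measure at most $CL^{-2}$. On this set, $|Z_h|\le e^{2L}$ and $\int_0^T|A|\le L$. By Gronwall's lemma, the $L^2$ norm of $\sup_t|Z_h-\nabla\Phi\,e|$ over this set is at most $C_L(C_\eps h+\eps)$. Letting $h\to0$, then $\eps\to0$ and then $L\to\infty$, we find that $Z_h(t)\to\nabla\Phi(t)e$ in measure.

Suppose now that a Lipschitz map agrees with $\Phi(t)$ on a measurable set $U$. Its difference quotients equal $Z_h(t)$ on $U\cap(U-he)$, and the measure of this set tends to $|U|$. So its derivative in the direction $e$ is $\nabla\Phi(t)e$ a.e.\ on $U$. By (c), countably many such sets $U$ cover $B$ up to a null set.
\end{proof}

\end{document}
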